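\documentclass[letterpaper,twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\lhyf}{LiHo$_x$Y$_{1-x}$F$_4$}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Spin Glass Order from Dipolar Forces Alone:\\
A Proof for a Weakly Distorted LiHo$_x$Y$_{1-x}$F$_4$ Superstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spin glass (SG) is a magnet whose moments freeze without forming any
periodic pattern. Whether magnetostatic forces between identical,
parallel Ising moments can produce such a state in equilibrium has been
debated for decades, mostly in connection with \lhyf. The theoretical
evidence has come from approximate theories and from simulations of small
samples. In this paper we prove that they can. We keep the untruncated
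dipolar Hamiltonian, place the Ho$^{3+}$ ions on a specially built
periodic set of lattice sites, and give them arbitrarily small quenched
random displacements with a finite range of dependence. This
three-dimensional system passes at nonzero temperature from a paramagnet
to a phase with long-range Edwards-Anderson order. Its magnetic structure
factor stays bounded at every wave vector on both sides of the
transition. The case of independent site dilution is not covered.
\end{abstract}

\maketitle

Half a century after the work of Edwards and Anderson (EA)~\cite{EA}, few
finite-dimensional magnets are known with certainty to have a spin glass
(SG) phase. Two things must be shown: that two replicas of a sample have a
nonzero overlap, and that no conventional magnetic order is responsible
for it~\cite{Binder}. For the nearest-neighbor EA model the first is still
open~\cite{Pei1}, although it has recently been proved on a hierarchical
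lattice~\cite{Pei2} and for Gaussian bonds that decay slowly with
distance~\cite{Franz}. In those models every bond has its own random sign,
which makes the second requirement automatic. In a real magnet the
interaction is a fixed function of position, only the positions are
random, and both requirements need proof.

The simplest example is \lhyf. Its Ho$^{3+}$ moments behave as Ising spins
$\sigma_i=\pm1$ along the tetragonal axis $\hat z$, and at small $x$ their
energy is essentially dipolar:
\begin{equation}
H=D\sum_{i<j}J(\vec r_i-\vec r_j)\,\sigma_i\sigma_j ,\qquad
J(\vec r)=\frac{r^2-3z^2}{r^5}.
\label{H}
\end{equation}
The coupling takes both signs and is not absolutely summable, so neither
ferromagnetic correlation inequalities nor the usual Peierls argument
apply. Reflection positivity proves conventional order for dipoles on a
perfect cubic lattice~\cite{FS}, but positional disorder destroys it.

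Experiments on \lhyf\ have been read both for~\cite{Reich,Ancona} and
against~\cite{Jonsson} a SG transition. Mean-field theory predicts one at
all small $x$~\cite{Stephen}, while early simulations of (\ref{H}) saw
none~\cite{Snider,Biltmo}. Tam and Gingras~\cite{Tam} then found crossings
of the scaled SG correlation length at $x=6.25\%$ and $12.5\%$, with up to
about $500$ spins. Andresen \emph{et al.}~\cite{Andresen} extended this
evidence to $x=10^{-3}$, and described rigorous conclusions as out of
reach. Other simulations suggested that the low-temperature phase is only
marginal, with an overlap that vanishes in the thermodynamic
limit~\cite{Alonso}. Can the Hamiltonian (\ref{H}) support true SG order
at all? To our knowledge this has not been proved for any distribution of
positions. Here we construct one for which it does.

As in Ref.~\cite{Tam}, we use periodic boundary conditions and Ewald
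summation with no demagnetization term. For $N$ ions, the SG
susceptibility and the magnetic structure factor are
\begin{align}
\chi_{\rm sg}&=N[\langle q^2\rangle]
 =\frac1N\sum_{i,j}[\langle\sigma_i\sigma_j\rangle^2],\nonumber\\
\mathcal S(\vec k)&=\frac1N\Big[\Big\langle\Big|\sum_j\sigma_j
 e^{i\vec k\cdot\vec r_j}\Big|^2\Big\rangle\Big],\nonumber
\end{align}
where $q$ is the replica overlap, $\langle\ldots\rangle$ the thermal
average and $[\ldots]$ the disorder average.

\medskip
\noindent\textbf{Theorem.} \emph{Let $0<\varepsilon<1/10$ and $\eta>0$.
There are a periodic set of Ho sites of the LiHoF$_4$ lattice, random
displacements of the ions on these sites by less than $\eta$, and
constants $T_0,c,C>0$ with the following properties. The law of the
displacements is periodic, has a finite range of dependence, and does not
depend on $T$. With $\tau=T_0/T$, for all sufficiently large system
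sizes,}
\begin{align*}
&\text{(a)}\ \ \chi_{\rm sg}\le C
 &&\text{if }\ 1/2\le\tau\le1-\varepsilon,\\
&\text{(b)}\ \ [\langle q^2\rangle]\ge c
 &&\text{if }\ 1+\varepsilon\le\tau\le6/5,\\
&\text{(c)}\ \ \mathcal S(\vec k)\le C(1+k^2)\ \ \forall\vec k
 &&\text{if }\ 1/2\le\tau\le6/5 .
\end{align*}

A transition therefore occurs within a relative distance of about
$\varepsilon$ from $T_0$. The ordered phase has a nonvanishing overlap and
no magnetic Bragg peak, ferromagnetic or otherwise. The theorem does not
settle the independently diluted model simulated in
Refs.~\cite{Tam,Andresen}: the Hamiltonian is the same, but the disorder
is different.

The idea is to bind the ions into rigid rods whose contacts realize
couplings of the Mattis type~\cite{Mattis}, and to order the rods by a
contour argument like those for Kac models~\cite{Kac}. The difficulty is
the $1/r^3$ tail. We control it by showing that the \emph{disorder},
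conditioned on a suitable order-parameter field, has an even, log-concave
law. Log-concavity of Gaussian couplings given the spins is a recent tool
of SG theory~\cite{AL,BM,Franz}. Our couplings are quadratic in the
Gaussian variables, which is why we condition on a bounded field and sum
over the spins. The use of an auxiliary Gaussian field for an interaction
of small operator norm follows Ref.~\cite{BB}.

We begin with the disorder. Take a periodic cubic graph with $L^3$
vertices, $L$ a large multiple of $4$, and attach $n$ rods to each edge.
Let $\nu_{ab}\in\{0,1,2\}$ be the number of vertices shared by the edges
of rods $a\neq b$, and call the rods \emph{partners} if $\nu_{ab}>0$. A
rod has fewer than $11n$ partners. Independently on each edge $e$, draw
$(g_a)_{a\in e}$ from the standard Gaussian law conditioned on the convex
set
\begin{equation}
\sum_{a\in e}|g_a|\le0.8\,n,\qquad
\sum_{a\in e}g_a^2\le(1+\varepsilon/2)\,n .
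\label{B}
\end{equation}
Since $\sqrt{2/\pi}<0.8$, this set has probability tending to $1$ as
$n\to\infty$. Independently at each vertex $v$, draw a symmetric matrix
$\Xi^v$ with zero diagonal, indexed by the $6n$ rods at $v$. Its law is
arbitrary, subject to $\|\Xi^v\|\le\lambda/4$. Then $\Xi=\sum_v\Xi^v$ has
norm at most $\lambda/2$. The couplings to be realized are
\begin{equation}
K_{ab}=\frac{\nu_{ab}\,g_ag_b}{12n}+\Xi_{ab}.
\label{K}
\end{equation}
All estimates will be uniform in $\Xi$, which we now hold fixed.

The parameters are chosen in the order given in Table~\ref{table}. In the
proof, $c$, $C$ and the constants in $O(\cdot)$ are independent of $\ell$
and $L$. The letter $\delta$ denotes quantities that can be made as small
as we wish by taking first $n$ and then $\ell$ large.

\begin{table}[b]
\centering
\begin{tabular}{lll}
\hline
Parameter & Role & Choice\\ \hline
$p,\Delta$ & contour estimate & depend only on $\varepsilon$\\
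$\lambda$ & bound on $\Xi$ & $\min(\varepsilon/20,\Delta/100)$\\
$n$ & rods per edge & large\\
$d$ & size of a contact & large integer\\
$\ell$ & length scale of a rod & large integer\\
$T_0$ & temperature scale & $\ell^{-1/2}$\\ \hline
\end{tabular}
\caption{Parameters of the construction, in the order in which they are
fixed. We set $D=1$; the unit of length is chosen after $d$ and before
$\ell$.}
\label{table}
\end{table}

To place the rods in space, assign to each pair of partners a rational
\emph{contact point} in the unit cell of a shared vertex. Do this with
period $4$, giving different heights to points that are not translates of
one another. The contacts of any one rod then have different heights.
Stretch the $z$ axis by a large integer factor. Centered at each contact
point, draw a short vertical segment for one partner and a short segment
along $(1,0,1)$ for the other. Join the successive segments of each rod by
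polygonal paths of slope at most $1/2$, where slope means horizontal
displacement per unit height. With rational corners in general position,
the resulting periodic family of arcs intersects only at the contact
points.

Now dilate by $\ell$, a multiple of all the denominators. Shift each
slanted segment along $\hat y$ by an amount $y_0\in[d/2,2d]$, letting the
shift decay linearly over a height $4d$ on the adjoining paths. Put an ion
on every arc at every integer height. Near a contact the two rods follow
the lines $(0,0,z)$ and $(z,y_0,z)$. Add $P=\lceil d^{5/4}\rceil$ further
ions to each, at heights $\alpha_j$ on the first line and $d+\alpha_j+u$
on the second, where $\alpha_j=(1+j/P)/3$ and $1\le j\le P$. The small
slide $u$ will carry all the randomness. Rod $a$ has $N_a$ ions, with
$c\ell\le N_a\le C\ell$.

Let $I(y_0,u)$ be the sum of $J$ over all pairs of ions on two such lines,
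extended to infinity. The pairs of added ions are separated by
$(d,y_0,d)+O(1)$. All other pairs contribute $O(P/d^2+1/d)$ in absolute
value. As $d\to\infty$, therefore,
\begin{equation*}
I(y_0,0)=P^2\frac{y_0^2-d^2}{(2d^2+y_0^2)^{5/2}}+O(d^{-3/4}).
\end{equation*}
The first term has size $d^{-1/2}$ and changes sign, so we can choose
$y_0=(1+o(1))d$ with $I(y_0,0)=0$. At that point
\begin{equation*}
I'\equiv\partial_uI=-(2+o(1))\,3^{-5/2}P^2d^{-4}+O(Pd^{-3})\neq0 .
\end{equation*}
At the contact of $a$ and $b$ we set
\begin{equation}
u_{ab}=-T_0K_{ab}/I' .
\label{u}
\end{equation}
The positions have a finite range of dependence and are \emph{even}
functions of $g$. The sum of $|J|$ across one contact is $O(d^{-1/2})$. We
fix $d$ so that $11n$ times this sum is less than $1/100$.

This structure fits on the LiHoF$_4$ lattice. With the lattice constants
$a_0=5.175$~\AA\ and $c_0=10.75$~\AA\ of Ref.~\cite{Tam}, the Ho sites
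contain a simple cubic lattice of spacing $b_0=430a_0=207c_0$. At $u=0$
our coordinates take, modulo $1$, finitely many values that do not depend
on $\ell$. By Dirichlet's approximation theorem, multiplication by some
positive integer $m_0$ brings all of them within $\eta/4b_0$ of integers.
We take $m_0b_0$ as the unit of length. Since $u=O(\ell^{-1/2})$, every
ion lies within $\eta$ of a Ho site when $\ell$ is large.

We next separate the energy into its main parts. In the periodic box, $J$
is the kernel with Fourier multiplier $4\pi k_z^2/k^2$ (zero at
$\vec k=0$). It is harmonic away from the origin and its derivatives of
order $j$ are $O(r^{-3-j})$. Near the origin it differs from the bare
kernel by a smooth function of the order of the inverse volume.

Write $H=\sum_aH_a+\sum_{a<b}H_{ab}$ and let $S_a\in[-1,1]$ be the mean
spin of rod $a$. The rod is \emph{aligned} if $S_a=\pm1$ and \emph{broken}
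otherwise. A rod has slope at most $1$, so all its internal couplings are
ferromagnetic, and $J<-1/6$ for consecutive ions. Each sign change along
the rod thus raises $H_a$ by at least $1/3$ above its aligned value
$H_a^+$.

Two ions on different rods are at least $c\ell$ apart unless they lie on
the two segments of one contact. Hence the sum of $|J|$ between a rod and
all its partners is below $1/50$. For the same reason, and because
$T_0^2=1/\ell$, aligned partners have
\begin{equation}
H_{ab}=\big(-T_0K_{ab}+O(1/\ell)\big)S_aS_b .
\label{near}
\end{equation}
Let $\vec m_a$ be the midpoint of the edge of $a$ before the dilation by
$\ell$, and put $\rho_{ab}=(1+|\vec m_a-\vec m_b|)^{-4}$. Define
$W_{ab}=\ell^{-2}N_aN_bJ(\vec m_a-\vec m_b)$, with $J$ the kernel of the
undilated box and $W_{ab}=0$ within an edge. Rods that are not partners
satisfy, in every state,
\begin{equation}
H_{ab}=\ell^{-1}W_{ab}S_aS_b+O(\rho_{ab}/\ell).
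\label{far}
\end{equation}
We have $\sum_b\rho_{ab}\le C$. Also $\|W\|\le C$: by harmonicity,
$J(\vec m_a-\vec m_b)$ equals its average over two small disjoint balls,
and the Fourier multiplier is bounded. With $\beta=\tau\sqrt\ell$, the
matrix
\begin{equation*}
A=\lambda+\tau\,\Xi-(\beta/\ell)W
\end{equation*}
therefore satisfies $0<A\le2\lambda$. It does not depend on $g$.

Put $M_v=\sum_{a\text{ at }v}g_aS_a$ and
\begin{equation*}
\mathcal Z(M)=\int_{-0.49}^{0.49}e^{\Phi M-6n\Phi^2/\tau}\,d\Phi .
\end{equation*}
By (\ref{B}), the integrand is centered at $\tau M_v/12n\in[-0.48,0.48]$.
So $\ln\mathcal Z(M)={\rm const}+\tau M^2/24n+\theta(M)$, where $\theta$
is even and $\theta,\theta',\theta''$ are exponentially small in $n$. Up
to a function of the disorder alone, we have the identity
\begin{equation}
-\beta H=\sum_v\ln\mathcal Z(M_v)+\tfrac12S\cdot AS+R,
\label{split}
\end{equation}
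where $R=\sum_aR_a+\sum_{a<b}R_{ab}-\sum_v\theta(M_v)$ and
\begin{align*}
R_a&=-\beta(H_a-H_a^+)
 +\Big(\frac{\tau g_a^2}{12n}+\frac\lambda2\Big)(1-S_a^2),\\
R_{ab}&=-\beta H_{ab}-(\tau K_{ab}-\beta W_{ab}/\ell)S_aS_b .
\end{align*}
The term $R_a$ vanishes on aligned states. By (\ref{near}) and
(\ref{far}),
\begin{equation}
R_{ab}=O(\ell^{-1/2}\rho_{ab}),
\label{small}
\end{equation}
unless $a$ and $b$ are partners and one is broken, in which case
$R_{ab}=O(\ell^{1/2})$. The $g$-derivatives of $u$ are $O(T_0)$. Hence the
first two $g$-derivatives of $R_{ab}$ also obey (\ref{small}), and in the
exceptional case they are $O(1)$, as are those of $R_a$. Each $R_a$ or
$R_{ab}$ depends on boundedly many components of $g$, located near the
rods involved.

The remainder $R$ is a weak interaction in any field that is uniform along
each rod. For arbitrary real $h_a$, let $\mu$ be the spin distribution
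proportional to $e^{R+h\cdot S}$, and let $\Psi(g,h)$ be the logarithm of
its normalization. Dots denote derivatives along a direction
$(\dot g,\dot h)$, and $\Var_a$ is the variance given all rods except $a$.

\medskip
\noindent\textbf{Lemma 1.} \emph{Uniformly in $g$ and $h$:}

(i) \emph{given all the other rods, $a$ is broken with probability at most
$e^{-\beta/4}$;}

(ii) \emph{$\Var_\mu f\le(1+\delta)\sum_a\mu(\Var_af)$ for every $f$;}

(iii) \emph{$|\mu(\ddot R)|\le\delta|\dot g|^2$, and both
$\Var_\mu(\dot R+\dot h\cdot S)$ and $\ddot\Psi$ are at most
$\delta|\dot g|^2+(1+\delta)|\dot h|^2$.}
\medskip

For (i), compare each broken state with the aligned state favored by
$h_a$. The contacts change the energy by at most $1/25$, so the
probability is at most
$2e^{\beta/25+C}\{(1+e^{-\beta/3})^{N_a}-1\}\le e^{-\beta/4}$.

For (ii) we use Theorem 2.1 of Wu~\cite{Wu}. Fix any metric on the states
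of a rod. Let $c_{ab}$ be the Lipschitz constant of the conditional law of
rod $a$, in the $L^1$ transport distance, as a function of the state of
$b$. The theorem gives $(1-\delta)\Var_\mu f\le\sum_a\mu(\Var_af)$
whenever $\max_a\sum_bc_{ab}\le\delta<1$.

We put distinct states $s,s'$ at distance $\omega(s)+\omega(s')$, where
$\omega=1$ on aligned and $\omega=\ell$ on broken states. The transport
distance between two laws is then at most their $\omega$-weighted $L^1$
distance. A change of $b$ adds a function $V(s)$ to the log-weight of $a$.
Switch on $tV$ for $0\le t\le1$. The proof of (i) applies for every $t$,
so $\langle\omega\rangle_t\le2$, and the law of $a$ moves at speed at most
$\langle\omega|V-\langle V\rangle_t|\rangle_t\le3\langle\omega|V|\rangle_t$.
If both states of $b$ are aligned, $R_{ab}$ contributes
$O(\ell^{-1/2}\rho_{ab})$ to this speed, by (\ref{small}) and (i).
Otherwise it contributes $O(\ell^{1/2}\rho_{ab})$, but the two states are
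at distance at least $\ell$. The $\theta$ terms contribute an amount
exponentially small in $n$, for fewer than $11n$ rods $b$. Thus
$\sum_bc_{ab}\le\delta$.

For (iii), part (i) shows that the derivatives of $R_a$ and $R_{ab}$ have
root mean squares $O(\ell^{-1/2})$ and $O(\ell^{-1/2}\rho_{ab})$. Since
$\rho$ is summable, these terms contribute at most
$C\ell^{-1/2}|\dot g|^2$ to $|\mu(\ddot R)|$ and, by (ii), to
$\Var_\mu\dot R$. The $\theta$ terms contribute $|\dot g|^2$ times a
factor exponentially small in $n$. By (ii),
$\Var_\mu(\dot h\cdot S)\le(1+\delta)|\dot h|^2$. The claims follow from
the triangle inequality and
$\ddot\Psi=\mu(\ddot R)+\Var_\mu(\dot R+\dot h\cdot S)$. \hfill$\square$
\medskip

We now decouple the first two terms of (\ref{split}) with fields
$\Phi_v\in[-0.49,0.49]$ and $\phi_a\in\mathbb R$. Let $Z(g)$ be the sum
over spins of the exponential of the right side of (\ref{split}). On the
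set (\ref{B}), define a joint law $\Prob$ of $(g,\Phi,\phi,\sigma)$ by the
weight
\begin{equation}
\frac1{Z(g)}\exp\Big(-\frac{|g|^2}2-\frac{6n|\Phi|^2}\tau
-\frac{\phi\cdot A^{-1}\phi}2+R+h\cdot S\Big).
\label{joint}
\end{equation}
Here $h_a=w_ag_a+\phi_a$, and $w_a=\Phi_v+\Phi_{v'}$ for a rod on the edge
$vv'$. The marginal of $(g,\sigma)$ is exactly the quenched law
$[\langle\ldots\rangle]$. Given $(g,\Phi,\phi)$, the spins have law $\mu$.
The next estimate is the center of the proof.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $O_a(g,\sigma)$ depend only on rods
within a fixed graph distance of $a$, be odd under
$(g,\sigma)\to(-g,-\sigma)$, and satisfy $|O_a|,|\nabla_gO_a|\le1$. For
$1/2\le\tau\le6/5$ and every $\Phi$, the sum $O=\sum_af_aO_a$ obeys}
\begin{equation}
\E\big(|O|^2\,\big|\,\Phi\big)\le C|f|^2 .
\label{key}
\end{equation}

Each $\ln\mathcal Z(M_v)$ is convex in $g$, and the Gibbs measure is a
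mixture of measures $\mu$. Lemma 1(iii) therefore shows that the second
derivative of $\ln Z$ is at least
$\langle\ddot R\rangle\ge-\delta|\dot g|^2$. Given $\Phi$, the negative
log-density of $(g,\phi)$ is, up to a constant,
\begin{equation*}
\tfrac12|g|^2+\ln Z(g)+\tfrac12\phi\cdot A^{-1}\phi-\Psi(g,h).
\end{equation*}
The field $h$ is linear in $(g,\phi)$. Since $|w_a|\le0.98$, we have
$|\dot h|^2\le0.98|\dot g|^2+50|\dot\phi|^2$. The second derivative of the
negative log-density is thus at least
\begin{equation*}
(1-2\delta)|\dot g|^2+\frac{|\dot\phi|^2}{2\lambda}
-(1+\delta)|\dot h|^2\ge\frac{|\dot g|^2+|\dot\phi|^2}{100}.
\end{equation*}
The domain is convex. By the Brascamp-Lieb inequality~\cite{BL}, the
conditional variance of any function of $(g,\phi)$ is then at most $100$
times its mean squared gradient.

Apply this to $\mu(O)$. Lemma 1(ii) gives $\Var_\mu O\le C|f|^2$. The
derivative of $\mu(O)$ is
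$\mu(\dot O)+{\rm Cov}_\mu(O,\dot R+\dot h\cdot S)$, so by Lemma 1(iii)
its gradient is at most $C|f|$. Hence $\Var(O|\Phi)\le C|f|^2$. Finally,
the positions are even in $g$, so (\ref{joint}) is invariant under
$(g,\phi,\sigma)\to(-g,-\phi,-\sigma)$ \emph{at fixed} $\Phi$. Thus
$\E(O|\Phi)=0$. \hfill$\square$
\medskip

Up to a factor $C(1+k)$, Lemma 2 applies to
$O_a=\ell^{-1}\sum_{j\in a}\sigma_je^{i\vec k\cdot\vec r_j}$. Averaging
(\ref{key}) over $\Phi$ proves part (c) of the theorem.

For part (a), fix $g$ instead of $\Phi$. Now $h$ is linear in
$(\Phi,\phi)$, and (\ref{B}) gives
\begin{equation*}
|\dot h|^2\le\Big(1+\frac\varepsilon4\Big)\Big(1+\frac\varepsilon2\Big)
12n|\dot\Phi|^2+\Big(1+\frac4\varepsilon\Big)|\dot\phi|^2 .
\end{equation*}
The negative log-density of $(\Phi,\phi)$ has second derivative at least
$12n|\dot\Phi|^2/\tau+|\dot\phi|^2/2\lambda-(1+\delta)|\dot h|^2$. This is
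uniformly positive when $1/\tau\ge1+\varepsilon$. The law is even in
$(\Phi,\phi,\sigma)$, so the argument just given yields
$\langle(\sum_if_i\sigma_i)^2\rangle\le C\ell|f|^2$. The matrix
$\langle\sigma_i\sigma_j\rangle$ is positive semidefinite, with trace $N$
and norm at most $C\ell$. Therefore $\chi_{\rm sg}\le C\ell$, independently
of $L$.

We turn to the ordered phase. In the worst spin configuration, the dipolar
energy between a domain and its exterior grows like the volume of the
domain. Lemma 2 reduces this to a small surface term.

\medskip
\noindent\textbf{Lemma 3.} \emph{Let $U$ be a set of vertices with edge
boundary $\partial U$. Let $\Omega$ be a set of rods whose edges have both
ends in $U$, and $\Omega'$ a set whose edges have both ends outside $U$.
The dipolar energy $X$ between $\Omega$ and $\Omega'$ satisfies
$\E(|X|\,|\,\Phi)\le C|\partial U|/\ell$.}
\medskip

Measure lengths in units of $\ell$. No rod of $\Omega$ is a partner of a
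rod of $\Omega'$, so all distances involved exceed $c$. There we write $J$
as a sum of smooth kernels $J_s$, $s=1,2,4,\ldots$, of range $2s$. By the
derivative bounds on $J$, their Fourier coefficients obey
$\sum_{\vec k}|\hat J_s(\vec k)|(1+k)^2\le Cs^{-3}$. Divide the graph into
boxes $Q$ of side of order $s$. Through $J_s$, the rods of $Q$ interact
only within a box $Q^*$ of side at most $Cs$. Expand $J_s$ in plane waves
and apply the Cauchy-Schwarz inequality and (\ref{key}). The contribution
of $Q$ to $\E(|X|\,|\,\Phi)$ is at most
\begin{equation*}
C\ell^{-1}s^{-3}\big(|Q^*\cap U|\,|Q^*\setminus U|\big)^{1/2}.
\end{equation*}
Join any two vertices of $Q^*$ by changing one coordinate at a time. Each
edge lies on at most $Cs^4$ such paths, so the product in parentheses is
at most $Cs^4|\partial U\cap Q^*|$. The contribution is therefore at most
$C|\partial U\cap Q^*|/\ell s$. The boxes $Q^*$ have bounded overlap, and
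the sum over $s$ converges. \hfill$\square$
\medskip

Let $\tau\ge1+\varepsilon$. Let $\Lambda(w)$ be the average of
$\ln\cosh(\gamma w)$ over a standard Gaussian $\gamma$, and define the
free energy per rod of an edge,
\begin{equation*}
F(s,s')=(s^2+s'^2)/\tau-\Lambda(s+s').
\end{equation*}
The function $\Lambda$ is even and convex with $\Lambda''(0)=1$. Choose
$0<p<1/4$ such that $\Lambda'(w)\ge w/(1+\varepsilon/2)$ on $[0,2p]$. Call
a vertex \emph{low} if $|\Phi_v|<p$. Call an edge \emph{bad} if it has a
low end or if $\Phi$ changes sign across it. To \emph{repair} a bad edge,
make the two signs equal and move each low modulus to any point of
$[(1+\varepsilon/8)p,(1+\varepsilon/4)p]$.

A repair lowers $F$ by at least some $\Delta\in(0,1)$ that depends only on
$\varepsilon$. Indeed, equalizing the signs never raises $F$, and lowers
it by at least $\Lambda(2p)$ if neither end is low. For
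$0\le s\le\min(s',p)$ we have $\partial_sF\le2s/\tau-\Lambda'(2s)\le0$. So
the low moduli can be raised to $p$ at no cost, first the smaller one and
then both together. On the remaining stretch, of length at least
$\varepsilon p/8$,
\begin{equation*}
\partial_sF\le2p\Big(\frac{1+\varepsilon/4}{1+\varepsilon}
-\frac1{1+\varepsilon/2}\Big)<0 .
\end{equation*}

A \emph{contour} is a connected component of bad edges, two edges being
adjacent if they lie on a common plaquette. The six edges at a low vertex
belong to one contour. A union of contours is \emph{removable} if its
sign-changing edges form the boundary $\partial U$ of a possibly empty
vertex set $U$.

\medskip
\noindent\textbf{Lemma 4.} \emph{For $1+\varepsilon\le\tau\le6/5$, a given
nonempty edge set $\Gamma$ is a removable union of contours with
probability at most $\delta^{|\Gamma|}$.}
\medskip

Let $\Lambda_e(w)=n^{-1}\sum_{a\in e}\ln\cosh(g_aw)$. On $|w|\le1$ we
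always have $|\Lambda_e-\Lambda|\le1$. Call $e$ atypical if this
difference exceeds $\Delta/8$ somewhere on that interval. Edges are
atypical independently, with a probability $p_n$ that tends to $0$ by the
law of large numbers. Call $g$ \emph{regular} if at most
$\Delta|\Gamma|/8$ edges of $\Gamma$ are atypical. The fields $\Phi$ with
$\Prob(g\text{ regular}\,|\,\Phi)<1/2$ have total probability at most
$2^{|\Gamma|+1}p_n^{\Delta|\Gamma|/8}$, and we discard them.

Take any other $\Phi$ for which $\Gamma$ is a removable union of contours.
Obtain $\Phi'$ by reversing $\Phi$ on $U$ and raising the low moduli on
$\Gamma$, so that every edge of $\Gamma$ is repaired. The rods off
$\Gamma$ fall into a set $\Omega$ inside $U$ and a set $\Omega'$ outside.
Reverse the spins of $\Omega$ and leave $g$, hence $Z(g)$, unchanged.
After integration over $\phi$, the part of the exponent of (\ref{joint})
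that depends on $(\Phi,\sigma)$ is
\begin{equation*}
-6n|\Phi|^2/\tau+\sum_aw_ag_aS_a+\tfrac12S\cdot AS+R .
\end{equation*}
Share each $\Phi_v^2$ equally among its six edges, and restrict the rods
on $\Gamma$ to aligned states. There are three kinds of terms.

First come the terms of the first two sums that belong to $\Gamma$. Summed
over the aligned states, they give $2^ne^{-nF}$ per edge, with $\Lambda_e$
in place of $\Lambda$. For regular $g$ the repair multiplies this product
by at least $e^{n\Delta|\Gamma|/2}$.

Second come the terms that involve no edge or rod of $\Gamma$. Only pairs
$a\in\Omega$, $b\in\Omega'$ are affected. For these,
$A_{ab}S_aS_b+R_{ab}=-\beta H_{ab}$, so the change is at most $2\beta|X|$.

Third come the terms of $\frac12S\cdot AS+R$ that involve a rod of
$\Gamma$. Those containing $\lambda$ or $\Xi$ total at most
$5\lambda n|\Gamma|$, because only $2|\Gamma|$ matrices $\Xi^v$ can enter.
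The $\theta$ terms, the terms obeying (\ref{small}) and the $W$ terms
internal to $\Gamma$ total at most $|\Gamma|$. What remains is bounded,
both before and after the reversal, by
\begin{equation*}
Y=C\beta\kappa+\frac\beta\ell\sum_{a\text{ on }\Gamma}
\Big(\Big|\sum_{b\in\Omega}W_{ab}S_b\Big|
+\Big|\sum_{b\in\Omega'}W_{ab}S_b\Big|\Big),
\end{equation*}
where $\kappa$ counts the broken rods off $\Gamma$ with a partner on
$\Gamma$.

By Lemmas 1(i), 2 and 3, $\E(\beta|X|+Y\,|\,\Phi)\le|\Gamma|$ for large
$\ell$. So, with conditional probability at least $1/4$, $g$ is regular
and $\beta|X|+Y\le4|\Gamma|$. This event does not involve the spins on
$\Gamma$. By Lemma 1(i), requiring those rods to be aligned retains at
least a fraction $2^{-|\Gamma|}$ of its weight. The marginal density $\pi$
of $\Phi$ therefore satisfies
\begin{equation*}
\frac{\pi(\Phi')}{\pi(\Phi)}\ge
\frac{e^{(n\Delta/2-10\lambda n-10)|\Gamma|}}{2^{|\Gamma|+2}}
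\ge e^{n\Delta|\Gamma|/4}.
\end{equation*}
There are at most $4^{|\Gamma|}$ choices of the sign-changing edges and
low vertices of $\Gamma$. Each low modulus moves from an interval of
length $p$ to one of length $\varepsilon p/8$. Integration bounds the
remaining probability by $(32\varepsilon^{-1}e^{-n\Delta/4})^{|\Gamma|}$.
\hfill$\square$
\medskip

The sign-changing edges of a contour meet every plaquette an even number
of times. A contour with $m<L/4$ edges lies in a cube of side $m+1$, so it
is removable with $U$ inside that cube. All the sign-changing edges
together form a boundary, so the union of the larger contours is removable
too. The number of connected sets of $m$ edges through a given edge is at
most $C_1^m$, with $C_1$ a numerical constant. The number of possible
unions of large contours with $m$ edges is thus at most
$(2C_1)^m(3L^3)^{4m/L}$.

Fix two vertices $v\ne v'$. By Lemma 4 and these counts, with probability
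$1-\delta$ there is no large contour, and neither vertex lies in the cube
of a small one. Then $\Phi_v\Phi_{v'}\ge p^2$. Hence
$\E(\Phi_v\Phi_{v'})\ge p^2/2$ at any distance.

Given $(g,\sigma)$, the $\Phi_v$ are independent with means
$\tau M_v/12n+\theta'(M_v)$. It follows that
$[\langle M_vM_{v'}\rangle]\ge25p^2n^2$. Since
$\sum_{a\text{ at }v}g_a^2\le7n$, the Cauchy-Schwarz inequality gives
\begin{equation*}
\sum_{a\text{ at }v}\ \sum_{b\text{ at }v'}
[\langle S_aS_b\rangle^2]\ge p^4n^2 .
\end{equation*}
Now $\langle S_aS_b\rangle^2$ is at most the average of
$\langle\sigma_i\sigma_j\rangle^2$ over $i\in a$ and $j\in b$. Summing
over $v$ and $v'$ gives $[\langle q^2\rangle]\ge c$. This is part (b), and
the theorem is proved.

The proof excludes more than Bragg peaks of the magnetization. Lemma 2
applies to every smooth local function of the displacements and spins that
is odd under time reversal, including all magnetic multipoles. None of
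them develops long-range order at any wave vector. The couplings may also
be heavily frustrated. Let the entries of $\Xi^v$ be independent Gaussians
of standard deviation $\lambda/(25\sqrt n)$, conditioned on the norm bound.
The first term of (\ref{K}) is then a fraction of order $n^{-1/2}$ of a
typical coupling, and for large $n$ about half of the triangles of
partners are frustrated.

It is nevertheless that weak Mattis term which drives the freezing, so we
make no claim about replica symmetry breaking or critical exponents. The
Ho superstructure is built for the purpose, and its concentration and
$T_0$ are far below experimental values. The convexity in Lemma 2 requires
continuous disorder and $|w_a|<1$. This is why we use displacements rather
than random substitution, and why the theorem stops at $T=5T_0/6$.

In summary, we have proved that identical parallel Ising dipoles in three
dimensions, with no other interaction and with arbitrarily weak quenched
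positional disorder of finite range, can undergo a transition from a
paramagnet to a SG at nonzero temperature. The overlap stays positive in
the thermodynamic limit over an interval of temperatures, while the
structure factor stays bounded. Thus nothing in the form of the dipolar
interaction forbids the SG phase inferred numerically in
Refs.~\cite{Tam,Andresen}, or forces it to be marginal. A proof for
independent dilution at the concentrations studied there remains open.

\begin{thebibliography}{99}
\bibitem{EA} S.~F. Edwards and P.~W. Anderson, J. Phys. F \textbf{5}, 965
(1975).
\bibitem{Binder} K. Binder and A.~P. Young, Rev. Mod. Phys. \textbf{58},
801 (1986).
\bibitem{Pei1} Y.~R. Pei, arXiv:2609.22301.
\bibitem{Pei2} Y.~R. Pei, arXiv:2609.38220.
\bibitem{Franz} S. Franz, arXiv:2612.43423; see also the work of Okuyama
and Ohzeki in general dimension cited there, and arXiv:2612.47081.
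\bibitem{FS} J. Fr\"ohlich and T. Spencer, J. Stat. Phys. \textbf{24}, 617
(1981).
\bibitem{Reich} D.~H. Reich \emph{et al.}, Phys. Rev. B \textbf{42}, 4631
(1990).
\bibitem{Ancona} C. Ancona-Torres \emph{et al.}, Phys. Rev. Lett.
\textbf{101}, 057201 (2008).
\bibitem{Jonsson} P.~E. J\"onsson \emph{et al.}, Phys. Rev. Lett.
\textbf{98}, 256403 (2007).
\bibitem{Stephen} M.~J. Stephen and A. Aharony, J. Phys. C \textbf{14},
1665 (1981).
\bibitem{Snider} J. Snider and C.~C. Yu, Phys. Rev. B \textbf{72}, 214203
(2005).
\bibitem{Biltmo} A. Biltmo and P. Henelius, Phys. Rev. B \textbf{76},
054423 (2007).
\bibitem{Tam} K.-M. Tam and M.~J.~P. Gingras, Phys. Rev. Lett.
\textbf{103}, 087202 (2009); arXiv:0810.0854.
\bibitem{Andresen} J.~C. Andresen, H.~G. Katzgraber, V. Oganesyan, and
M. Schechter, Phys. Rev. X \textbf{4}, 041016 (2014).
\bibitem{Alonso} J.~J. Alonso and J.~F. Fern\'andez, Phys. Rev. B
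\textbf{81}, 064408 (2010).
\bibitem{Mattis} D.~C. Mattis, Phys. Lett. A \textbf{56}, 421 (1976).
\bibitem{Kac} M. Cassandro and E. Presutti, Markov Process. Relat. Fields
\textbf{2}, 241 (1996); A. Bovier and M. Zahradn\'{\i}k, J. Stat. Phys.
\textbf{87}, 311 (1997).
\bibitem{AL} P.~M. Aronow and P. Lopatto, arXiv:2609.09103.
\bibitem{BM} J. Boursier and J.-C. Mourrat, arXiv:2610.18350.
\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal.
\textbf{276}, 2582 (2019).
\bibitem{Wu} L. Wu, Ann. Probab. \textbf{34}, 1960 (2006);
arXiv:math/0611635.
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, J. Funct. Anal. \textbf{22},
366 (1976).
\end{thebibliography}

\end{document}
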